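\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cT}{\mathcal{T}}

\title{The largest normal graphs with unbalanced covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(c,s)$ be the largest order of a graph that can be covered by cliques of size at most $c$, and also by stable sets of size at most $s$, so that each of these cliques meets each of these stable sets. Gajser and Mohar proved that $N(c,s)\le 2^{c+s}$. We replace this bound by the exact value whenever the ratio between $s$ and $c$ exceeds an absolute constant. If $c\ge2$ and $s\ge Kc$, then $N(c,s)=r_1\cdots r_c+\sum_{l\le c-2}r_1\cdots r_l$, where $r_1\ge\dots\ge r_c$ is the most equal partition of $c+s$ into $c$ integers. We also find all extremal graphs in this range. The main tool is a weighted stability theorem for $1$-cross intersecting set pair systems.
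\end{abstract}

\section{Introduction}

A \emph{normal cover} of a graph $G$ consists of a family $\mathcal C$ of cliques and a family $\mathcal S$ of stable sets such that each family covers $V(G)$, and $C\cap S\ne\emptyset$ for all $C\in\mathcal C$ and $S\in\mathcal S$. Graphs with such a cover are called \emph{normal}. They go back to K\"orner~\cite{Korner} and include all perfect graphs. If the cliques can be taken of size at most $c$ and the stable sets of size at most $s$, then $G$ is \emph{$(c,s)$-normal}. Gajser and Mohar~\cite{GM} raised the following problem.

\begin{problem}
Determine the maximum order $N(c,s)$ of a $(c,s)$-normal graph.
\end{problem}

Their main theorem is the bound $N(c,s)\le2^{c+s}$. They also showed that $N(c,c)\ge5^{c/2}$ for $c\ge6$, and solved the problem for $c\le2$ and for $c=s=3$. For $N(3,s)$ they obtained the order of magnitude $s^3$, with a leading coefficient between $\frac1{27}$ and $\frac4{27}$, and they asked for a polynomial bound for every fixed $c$.

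We solve the problem whenever the two parameters differ by a large enough constant factor. Since $N(c,s)=N(s,c)$, we take $s$ to be the larger one. Let $r_1\ge\dots\ge r_c$ be the integers with sum $c+s$ and $r_1-r_c\le1$, and put
$$T(c,s)=r_1r_2\cdots r_c+\sum_{l=1}^{c-2}r_1r_2\cdots r_l .$$

\begin{theorem}\label{main}
There is an absolute constant $K$ such that $N(c,s)=T(c,s)$ for all $c\ge2$ and $s\ge Kc$.
\end{theorem}

In particular, $N(c,s)=(1+o(1))(s/c)^c$ for each fixed $c$. The extremal graphs come from rooted trees, and the terms in the next statement are defined in Section~\ref{lower}.

\begin{theorem}\label{extremal}
Let $c\ge2$ and $s\ge Kc$. The $(c,s)$-normal graphs with $N(c,s)$ vertices are exactly the graphs of type $H(\cT)$, where $\cT$ is an optimal tree.
\end{theorem}

The closest earlier work concerns set pairs. Following F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK}, a family of pairs of finite sets $(A_i,B_i)$ is \emph{$1$-cross intersecting} if $A_i\cap B_i=\emptyset$ and $|A_i\cap B_j|=1$ for $i\ne j$. Let $m(a,b)$ be the largest size of such a family with $|A_i|\le a$ and $|B_i|\le b$. Repeatedly removing private vertices of cliques, as in Tuza~\cite{Tuza} and in~\cite{GM}, gives $N(c,s)\le\sum_{a=1}^c m(a,s-1)$. Bollob\'as' theorem~\cite{Bollobas} states that $m(a,b)\le\binom{a+b}a$, so $N(c,s)<\binom{c+s}c$. This is already polynomial for fixed $c$, but in the range of Theorem~\ref{main} it is too large by a factor exponential in $c$.

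Holzman~\cite{Holzman} and Kostochka, McCourt and Nahvi~\cite{KMN} improved Bollob\'as' bound on $m(a,b)$ by a constant factor. King, Magnan and Palmer~\cite{KMP} recently proved $m(a,b)\le e^{\sqrt{ab}}$, which is much stronger for $a=b$ but weaker when $b/a$ is large. For $a=2$, the maximum size was found in~\cite{FGK}. Cambie, Kim, Lee, Liu and Tran~\cite{CKLLT} gave a sharp bound on the ground set in that case, and their bound equals $T(3,b)$ when $3$ divides $b$.

The value $T(c,s)$ has terms of $c-1$ different orders of magnitude, so a sharp bound on $m(a,b)$ alone would not give Theorem~\ref{main}. In Section~\ref{stability} we prove a weighted inequality which also provides a tree, and which charges a higher rate to every pair that does not fit this tree. In Section~\ref{upper} we use the tree to count the vertices exactly.

\section{Constructions of normal graphs from trees}\label{lower}

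Let $\cT$ be a rooted tree and let $\ell$ be a leaf at depth $a_\ell$. The \emph{path} of $\ell$ consists of the $a_\ell$ non-root nodes on the way from the root to $\ell$. The \emph{fringe} of $\ell$ consists of the siblings of these nodes. The \emph{sequence} of $\ell$ is $(k_1,\dots,k_{a_\ell})$, where $k_h$ is the number of children of the ancestor of $\ell$ at depth $h-1$. Thus the fringe has $b_\ell=\sum_h(k_h-1)$ nodes. Put
$$\pi_\ell=\frac1{k_1\cdots k_{a_\ell}},\qquad f(k_1,\dots,k_a)=k_1+k_1k_2+\dots+k_1k_2\cdots k_a .$$
The numbers $\pi_\ell$ sum to $1$. Over the leaves below a node at depth $h$ they sum to $1/(k_1\cdots k_h)$. Therefore the number of non-root nodes is
\begin{equation}\label{nodes}
\sum_\ell\pi_\ell\, f(\text{sequence of }\ell).
\end{equation}

Suppose that every node other than a leaf has at least two children. Define a red-blue graph $H(\cT)$ on the non-root nodes by making each path a blue clique, and each leaf together with its fringe a red clique. No pair receives both colors. As in~\cite{GM}, a graph on the same vertex set is \emph{of type} $H(\cT)$ if it contains all blue edges and no red edge. The construction extends the binary and the two-level examples of~\cite{GM}, and it corresponds to the product construction of~\cite{FGK}.

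\begin{proposition}\label{construction}
If $1\le a_\ell\le c$ and $b_\ell\le s-1$ for every leaf $\ell$, then every graph of type $H(\cT)$ is $(c,s)$-normal.
\end{proposition}

\begin{proof}
Every vertex lies on a path, and it lies in the fringe of any leaf in the subtree of one of its siblings. The path of $\ell$ contains $\ell$. For $\ell'\ne\ell$, it meets the fringe of $\ell'$ just after the two paths separate.
\end{proof}

Throughout the paper, $r$ is a large integer and
$$\beta=1+\frac1r,\qquad \lambda=r\beta^{1-r},\qquad \kappa=r^{-1/3}.$$
We have $r/e\le\lambda=(1+o(1))r/e$. Comparing consecutive values of $k\beta^{-k}$ shows that
\begin{equation}\label{tangent}
k\le\lambda\beta^{k-1}\quad\text{for all integers }k\ge1,\text{ with equality for }k\in\{r,r+1\}.
\end{equation}
Apply this to the factors of each term of $f$, after combining the last two terms into $k_1\cdots k_{a-1}(k_a+1)$. For a sequence with $\sum_h(k_h-1)=b$ we obtain
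\begin{equation}\label{fbound}
k_1\cdots k_a\le\lambda^a\beta^b,\qquad f(k_1,\dots,k_a)\le(1+2\lambda^{-2})\lambda^a\beta^{b+1}.
\end{equation}
When $c$ and $s$ are given, we take $r=r_c=\lfloor s/c\rfloor+1$ and write $M=\lambda^c\beta^s$. By~\eqref{tangent}, $M=r_1\cdots r_c\le T(c,s)$.

\begin{lemma}\label{sequences}
Let $c\ge2$ and let $s/c$ be large enough. If $k_1,\dots,k_c$ are positive integers with $\sum_h(k_h-1)=s-1$, then $f(k_1,\dots,k_c)\le T(c,s)$. Equality holds exactly for
\begin{equation}\label{optimal}
(r_1,\dots,r_{c-2},\,r_{c-1},\,r_c-1)\quad\text{and}\quad(r_1,\dots,r_{c-2},\,r_c,\,r_{c-1}-1).
\end{equation}
\end{lemma}

\begin{proof}
With $x=(k_1,\dots,k_{c-1},k_c+1)$ we have $f=x_1\cdots x_c+\sum_{l\le c-2}x_1\cdots x_l$. Maximize this expression over all positive integers with sum $c+s$. Sorting $x$ into non-increasing order decreases no term, so consider a sorted maximizer. No entry equals $1$, since otherwise~\eqref{tangent} bounds the value by $M/\lambda+2M/\lambda^2<M$.

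Suppose that $x_1\ge x_c+2$, and move one unit from $x_1$ to $x_c$. The product grows by at least $x_2\cdots x_{c-1}$. The sum drops by $\sum_{l=1}^{c-2}x_2\cdots x_l$, which is smaller because all entries are at least $2$. This contradiction shows that $x=(r_1,\dots,r_c)$. A permutation of this vector has the same value exactly when its first $c-2$ entries are unchanged.
\end{proof}

We call a tree \emph{optimal} if the sequence of each leaf is one of those in~\eqref{optimal}. By~\eqref{nodes} and Proposition~\ref{construction}, an optimal tree gives $(c,s)$-normal graphs with $T(c,s)$ vertices.

\section{A stability theorem for set pairs}\label{stability}

From now on, a \emph{system} is a finite $1$-cross intersecting family $(A_i,B_i)_{i\in I}$. The \emph{weight} of an index is
$$w_i=\lambda^{-|A_i|}\beta^{-|B_i|},$$
and $w(U)=\sum_{i\in U}w_i$. Let $\tau$ be the least size of a set that meets every $B_i$ in exactly one element. If there is no such set, then $\tau=\infty$ and $r^{-2\tau}=0$.

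A \emph{frame} for the system is a rooted tree whose non-root nodes are labeled by elements, together with an injective map from a subset of $I$ to the leaves. If $i$ is mapped to $\ell$, we say that $i$ \emph{occupies} $\ell$. In that case we require that the labels on the path of $\ell$ are distinct elements of $A_i$, and that $b_\ell\le|B_i|$. The tree may be a single node, which then counts as a leaf. Given a frame, put
$$\gamma_i=\begin{cases}\pi_\ell\lambda^{a_\ell}\beta^{b_\ell}&\text{if $i$ occupies $\ell$,}\\ 1+\kappa&\text{if $i$ occupies no leaf.}\end{cases}$$
By~\eqref{fbound}, we always have $\gamma_i\ge1$.

\begin{theorem}\label{frame}
If $r$ is large enough, then every system has a frame with $\sum_{i\in I}\gamma_iw_i\le1-r^{-2\tau}$.
\end{theorem}

The term $r^{-2\tau}$ is needed only for the induction. The proof takes the rest of this section. We first show that a system of weight close to $1$ has about $r$ elements that behave like the children of a root. We then show that every index deviating from this pattern causes a loss larger than its own weight.

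We fix a sufficiently small absolute constant $\delta>0$ and take $r$ large in terms of $\delta$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. The notation $o(\cdot)$ refers to $r\to\infty$ with $\delta$ fixed, and it is uniform over all systems.

\subsection{Consequences of the induction hypothesis}

We use induction on $|I|+\sum_i(|A_i|+|B_i|)$. The empty system has $\tau=0$ and satisfies the theorem. If $\tau=1$, some element lies in every $B_i$. Deleting it multiplies all weights by $\beta$, so induction gives a frame with $\sum\gamma_iw_i\le1/\beta\le1-r^{-2}$.

We may thus assume $\tau\ge2$. If $|I|=1$, then $\tau=\infty$, and a single occupied node will do. If $(1+\kappa)w(I)\le1-r^{-2}$, a single unoccupied node will do. Hence we also assume that $|I|\ge2$ and $1/w(I)\le1+2\kappa$.

Let $\mu$ be the probability measure $w/w(I)$ on $I$. For an element $u$ of the system, put
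$$P_u=\{i\mid u\in A_i\},\qquad Q_u=\{i\mid u\in B_i\},\qquad p_u=\mu(P_u),\qquad q_u=\mu(Q_u).$$
For each $i$, the sets $Q_u$ with $u\in A_i$ partition $I\setminus\{i\}$, and so do the sets $P_u$ with $u\in B_i$. In particular $\sum_up_uq_u\le1$, and the same holds for any other probability measure on $I$. Distinct elements $u,v$ are \emph{adjacent} if $P_u\cap P_v\ne\emptyset$. Adjacent elements satisfy $Q_u\cap Q_v=\emptyset$.

An element $u$ is \emph{idle in} $U\subseteq I$ if $P_u\cap U=\emptyset$ or $Q_u\cap U=\emptyset$. Deleting the idle elements from the pairs indexed by $U$ leaves a system. This multiplies the weight of $i\in U$ by $g_i(U)=\lambda^x\beta^y$, where $x$ and $y$ count the idle elements in $A_i$ and in $B_i$. By induction, the new system has weight at most $1$, unless it is the original system. In either case,
\begin{equation}\label{ind}
\sum_{i\in U}\mu_i\,g_i(U)\le1+2\kappa .
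\end{equation}
It follows that
\begin{equation}\label{cell}
\mu(U)\le2\lambda^{-x}\quad\text{if every $A_i$ with $i\in U$ has at least $x$ elements idle in $U$.}
\end{equation}
For example, $\mu_i\le2/\lambda$, and $\mu(P_u\cap P_v)\le2/\lambda^2$ for $u\ne v$. Taking $U=I\setminus Q_u$ in~\eqref{ind} gives
\begin{equation}\label{pq}
(\lambda-1)p_u\le q_u+2\kappa .
\end{equation}

The next lemma is a form of the random deletion argument associated with Hansel's lemma~\cite{Hansel}. We use the convention $0\ln0=0$.

\begin{lemma}\label{deletion}
Let $U\subseteq I$ be nonempty, let $\mu'$ be $\mu$ conditioned on $U$, and put $p'_u=\mu'(P_u)$ and $q'_u=\mu'(Q_u)$. For any numbers $\theta_u\in[0,1]$ there are sets $X,X'\subseteq\{u\mid\theta_u>0\}$ such that
\begin{enumerate}[a)]
\item $\displaystyle\sum_{i:\,B_i\cap X=\emptyset}\mu'_i\lambda^{|A_i\cap X|}\ge\exp\sum_u\Bigl(p'_u\ln\bigl(1+(\lambda-1)\theta_u\bigr)+q'_u\ln(1-\theta_u)\Bigr)$,
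\item $\displaystyle\sum_{i:\,A_i\cap X'=\emptyset}\mu'_i\beta^{|B_i\cap X'|}\ge\exp\sum_u\Bigl(q'_u\ln(1+\theta_u/r)+p'_u\ln(1-\theta_u)\Bigr)$.
\end{enumerate}
Moreover, both exponents are at most $\ln\bigl((1+2\kappa)/\mu(U)\bigr)$.
\end{lemma}

\begin{proof}
Put each $u$ into $X$ independently with probability $\theta_u$. The expectation of the left side of a) is
$$\sum_i\mu'_i\prod_{u\in A_i}\bigl(1+(\lambda-1)\theta_u\bigr)\prod_{u\in B_i}(1-\theta_u),$$
and the weighted AM--GM inequality gives a). Part b) is proved in the same way. The chosen elements are idle in the set of indices of $U$ that remain in the sum, so the last statement follows from~\eqref{ind}.
\end{proof}

\subsection{The top level of the tree}

Call an element \emph{thin} if $p_u<(1-\delta)q_u/r$, \emph{fat} if $p_u>10q_u/r$, and \emph{balanced} otherwise.

\begin{claim}\label{balance}
The sum of $p_u$ over all thin and all fat elements is $o(1)$.
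\end{claim}

\begin{proof}
Use Lemma~\ref{deletion} with $U=I$, so that the exponents are at most $2\kappa$. Here and below, $\theta_u=0$ unless specified. In b), give every thin element the value $\theta=\delta/4$. Such an element contributes at least
$$\frac{\theta q_u}r\Bigl(1-\theta-\frac{1-\delta}{1-\theta}\Bigr)\ge\frac{\delta^2q_u}{8r}\ge\frac{\delta^2}8p_u .$$
In a), give every fat element the value $1/(\lambda-1)$. Such an element contributes at least $p_u\ln2-3q_u/r\ge p_u/3$.
\end{proof}

Call $u$ \emph{large} if $q_u\ge1-\delta$. No two large elements are adjacent, and by~\eqref{pq} no large element is fat. Let $W$ be the set of large balanced elements, let $k=|W|$, and let $P_W$ be the disjoint union of the sets $P_v$ with $v\in W$.

\begin{claim}\label{top}
$\sum_{v\in W}p_vq_v=1-o(1)$. Consequently $\mu(P_W)=1-o(1)$ and $\sum_{u\notin W}p_u^2=o(1/r)$.
\end{claim}

\begin{proof}
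Order the balanced elements by non-increasing $q_u$. Write $u\prec v$ if $u$ and $v$ are balanced and adjacent and $u$ comes first. Put $L=\ln\lambda$.

For balanced $v$, apply Lemma~\ref{deletion}\,a) to $U=P_v$, with $\theta_v=1$ and $\theta_u=L/(\lambda-1)$ for $u\prec v$. Since $(1+2\kappa)/(\lambda p_v)\le12/q_v$, we obtain
\begin{equation}\label{first}
\ln L\sum_{u:\,u\prec v}\mu(P_u\cap P_v)\le p_v\ln\frac{12}{q_v}+\frac{3L}r\sum_{u:\,u\prec v}\mu(Q_u\cap P_v).
\end{equation}
For balanced $u$, apply it to $U=Q_u$, with $\theta_v=1$ whenever $u\prec v$. These $v$ have $q'_v=0$, and therefore
\begin{equation}\label{second}
L\sum_{v:\,u\prec v}\mu(Q_u\cap P_v)\le q_u\ln\frac2{q_u}\le2rp_u\ln\frac{12}{q_u}.
\end{equation}
Multiply~\eqref{first} by $q_v$ and sum over $v$. In the last term use $q_v\le q_u$ and then~\eqref{second}. The result is
\begin{equation}\label{third}
\ln L\sum_{u\prec v}q_v\,\mu(P_u\cap P_v)\le7\sum_{v\text{ balanced}}p_vq_v\ln\frac{12}{q_v}.
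\end{equation}

For an index $i$, let $x_1\ge x_2\ge\cdots$ be the values $q_v$ of the balanced elements of $A_i$, and put $h_i=\sum_l(l-1)x_l$. The left side of~\eqref{third} equals $\ln L\sum_i\mu_ih_i$. From $\sum_l x_l\le1$ and $x\ln(1/x)\le lx+e^{-l}$ we get $\sum_lx_l\ln(12/x_l)\le h_i+5$. Hence
$$\sum_i\mu_ih_i\le\frac{35}{\ln L-7}=o(1).$$
By Claim~\ref{balance}, outside a set of indices of measure $o(1)$, all elements of $A_i$ are balanced. For these indices $\sum_lx_l=1-\mu_i$, so $x_1\ge1-2/\lambda-h_i$. By Markov's inequality, $x_1=1-o(1)$ on a set of measure $1-o(1)$. This proves the first two statements.

It also gives $\sum_{u\notin W}p_uq_u=o(1)$. We have $p_u^2\le10p_uq_u/r$ if $u$ is not fat, and $p_u^2\le3p_u/r$ for all $u$ by~\eqref{pq}. The last statement now follows from Claim~\ref{balance}.
\end{proof}

Call an element \emph{small} if it is adjacent to a member of $W$. A small element has $q_u\le\delta$, and hence $p_u\le3\delta/r$ by~\eqref{pq}. Members of $W$ have $p_v\ge(1-2\delta)/r$. If $P_u$ meets $P_W$, then $u$ is small or belongs to $W$.

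For $v\in W$, let $Y_v$ be the set of indices $i$ such that no element of $A_i$ is equal or adjacent to $v$. If $P_u$ meets $Y_v$, then $P_u\cap P_v=\emptyset$, so $u$ is idle in $P_v$. For $i\in Q_v\setminus Y_v$, the set $A_i$ contains an element adjacent to $v$, and that element is idle in $Q_v$. Thus~\eqref{cell} gives
\begin{equation}\label{Y}
\mu(Q_v\setminus Y_v)\le2/\lambda,\qquad \mu\bigl((P_{v'}\cap Q_v)\setminus Y_v\bigr)\le2/\lambda^2\quad(v'\in W\setminus\{v\}).
\end{equation}
In particular, $\mu(Y_v\cap P_W)\ge1-2\delta$.

\begin{claim}\label{sizes}
Every $v\in W$ has $p_v=(1+O(\sqrt\delta))/r$, and $k=(1+O(\sqrt\delta))r$.
\end{claim}

\begin{proof}
Choose $v\in W$ with $p_v$ largest. For $j\in P_v$, the sets $P_u$ with $u\in B_j$ cover $Y_v\cap P_W$, and each one that meets it has measure at most $p_v$. So at least $(1-2\delta)/p_v$ elements of $B_j$ are idle in $P_v$. The element $v\in A_j$ is idle too. Inequality~\eqref{ind} gives $p_v\lambda\beta^{(1-2\delta)/p_v}\le1+2\kappa$. For $y=rp_v\ge1-2\delta$, this reads $\ln y+1/y\le1+O(\delta)$, whence $y=1+O(\sqrt\delta)$. The estimate for $k$ follows from $\mu(P_W)=1-o(1)$.
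\end{proof}

Call an ordered pair $(v,v')$ of distinct members of $W$ \emph{separated} if $\mu(Q_v\cap P_{v'})\ge1/(4r)$. By~\eqref{Y}, such a pair satisfies
\begin{equation}\label{sep}
\mu(Y_v\cap P_{v'})\ge\frac1{5r}.
\end{equation}

\begin{claim}\label{replace}
Let $v\in W$ and $j\in P_v$. Let $F$ be a nonempty set of elements $v'\in W\setminus B_j$ for which $(v,v')$ is separated. Then $B_j$ contains at least $\max\{r/100,\,2|F|\}$ small elements that are idle in $P_v$.
\end{claim}

\begin{proof}
Consider the elements $u\in B_j$ for which $P_u$ meets one of the sets $Y_v\cap P_{v'}$ with $v'\in F$. They are small and idle in $P_v$, and their sets $P_u$ cover all these sets. Each $P_u$ has measure at most $3\delta/r$ in total, and at most $2/\lambda^2\le15/r^2$ inside one $P_{v'}$. Both bounds now follow from~\eqref{sep}.
\end{proof}

\begin{claim}\label{separated}
All ordered pairs of distinct members of $W$ are separated.
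\end{claim}

\begin{proof}
Suppose that $(v',v)$ is not separated. Then $\mu(P_v\setminus Q_{v'})\ge(\frac34-2\delta)/r$.

Assume first that $(v,v')$ is not separated either, and let $U=(P_v\setminus Q_{v'})\cup(P_{v'}\setminus Q_v)$. Both $v$ and $v'$ are idle in $U$. For $j\in U$, Claim~\ref{sizes} shows that at least $(1-O(\sqrt\delta))r$ elements of $B_j$ are needed to cover $Y_v\cap Y_{v'}\cap P_W$, and they are idle in $U$. Hence $g_j(U)\ge(1-O(\sqrt\delta))r$. Since $\mu(U)\ge(\frac32-4\delta)/r$, this contradicts~\eqref{ind}.

So $(v,v')$ is separated. As before, every $j\in P_v$ has $g_j(P_v)\ge(1-O(\sqrt\delta))r$. If $j\in P_v\setminus Q_{v'}$, then Claim~\ref{replace} supplies $\lceil r/100\rceil$ small idle elements of $B_j$. Together they cover measure $O(\delta)$, so another $(1-O(\sqrt\delta))r$ idle elements are needed for the rest of $Y_v\cap P_W$. Therefore
$$\sum_{j\in P_v}\mu_jg_j(P_v)\ge(1-O(\sqrt\delta))\bigl(\tfrac14+\tfrac34e^{1/100}\bigr).$$
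This again contradicts~\eqref{ind}, because $\delta$ is small.
\end{proof}

\subsection{The exceptional indices}

For $v\in W$, let $I_v=\{j\in P_v\mid W\setminus\{v\}\subseteq B_j\}$, and let $I^*$ be the union of these sets. Put $\Lambda=\lambda\beta^{k-1}$, so that $\Lambda\ge k$. The pairs $(A_j\setminus W,\,B_j\setminus W)$ with $j\in I_v$ form a system $\Sigma_v$, in which $j$ has weight $\Lambda w_j$. Choose a frame for $\Sigma_v$ that minimizes $\Gamma_v=\sum_{j\in I_v}\gamma_j\Lambda w_j$. By induction, $\Gamma_v\le1$. Define
$$D=\frac1k\sum_{v\in W}(1-\Gamma_v).$$

Label the root of the frame for $\Sigma_v$ by $v$, and attach these $k$ frames to a new root. This gives a frame for the original system. For an index that occupies a leaf, the operation multiplies $\gamma_j$ by $\Lambda/k$. For any other index of $I^*$ it leaves $\gamma_j$ unchanged. So the indices of $I^*$ contribute at most $1-D$ to $\sum\gamma_iw_i$, and in particular $w(I^*)\le1-D$. It remains to prove that
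\begin{equation}\label{goal}
(1+\kappa)\,w(I\setminus I^*)+r^{-2\tau}\le D .
\end{equation}

We will bound $D$ from below as follows. For each $v\in W$, take a set $U_v\supseteq I_v$ in which all elements of $W$ are idle. For $j\in I_v$, let $d_j$ be the number of elements of $B_j\setminus W$ that are idle in $U_v$. Then
\begin{equation}\label{gain}
D\ge\frac1r\sum_{j\in I^*}w_jd_j+\frac1k\sum_{v\in W}\ \sum_{j\in U_v\setminus I_v}w_j\,g_j(U_v).
\end{equation}
To see this, apply induction to $U_v$ with its idle elements deleted. This gives a frame with $\sum_{j\in U_v}\gamma_jw_jg_j(U_v)\le1$. After removing the indices outside $I_v$ from their leaves, it becomes a frame for $\Sigma_v$, so $\sum_{j\in I_v}\gamma_j\Lambda w_j\ge\Gamma_v$. For $j\in I_v$ we have $g_j(U_v)-\Lambda\ge\Lambda(\beta^{d_j}-1)\ge kd_j/r$. Using $\gamma_j\ge1$ and averaging over $v$ gives~\eqref{gain}.

Let $E_v$ be the set of elements that are not idle in $I_v$. Each of them is adjacent to $v$. The sets $E_v$ are pairwise disjoint, since an element adjacent to $v$ lies in no $B_j$ with $j\in I_{v'}$ and $v'\ne v$.

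Let $R=I\setminus P_W$, so that $\mu(R)=o(1)$. For $i\in R$, put $W_i=\{v\in W\mid A_i\cap E_v\ne\emptyset\}$. We assign $i$ to the first of the following classes whose condition it satisfies.
\begin{itemize}
\item[$R_0$:] $A_i$ contains a large element, which is then thin.
\item[$R_1$:] $|W_i|\le\delta k/8$.
\item[$R_2$:] $|W\setminus B_i|\ge\delta k/16$.
\item[$R_3$:] $|W_i\cap B_i|\ge\delta k/16$.
\end{itemize}
Every $i\in R$ satisfies at least one of the last three conditions.

\begin{claim}\label{R0}
We have $\mu(I^*)=1-o(1)$ and $(1+\delta)\bigl(w(P_W\setminus I^*)+w(R_0)\bigr)\le D$.
\end{claim}

\begin{proof}
Take $U_v=P_v$ in~\eqref{gain}. For $j\in P_v\setminus I_v$, let $F=W\setminus(B_j\cup\{v\})$. By Claims~\ref{replace} and~\ref{separated}, the number of idle elements in $B_j$ is at least
$$k-1-|F|+\max\{r/100,\,2|F|\}\ge k-1+r/200 .$$
Hence $g_j(P_v)\ge(1+\delta)k$. Large thin elements are idle in every $P_v$, so
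\begin{equation}\label{thin}
D\ge\frac1r\sum_{u\text{ large and thin}}w(Q_u\cap I^*)+(1+\delta)\,w(P_W\setminus I^*).
\end{equation}
Together with $w(I^*)\le1-D$, this gives $\mu(P_W)+\delta\mu(P_W\setminus I^*)\le1+2\kappa$. Thus $\mu(P_W\setminus I^*)=o(1)$ and $\mu(I^*)=1-o(1)$. Now every large thin element satisfies $\mu(Q_u\cap I^*)/r\ge(1-o(1))q_u/r\ge(1+\delta)p_u$. So the first term of~\eqref{thin} is at least $(1+\delta)w(R_0)$.
\end{proof}

\begin{claim}\label{R1}
$w(R_1)\le o(1)\,D$.
\end{claim}

\begin{proof}
Take $U_v=I_v$ in~\eqref{gain}, and put $\bar d=\sum_{j\in I^*}\mu_jd_j$. Then $D\ge w(I)\bar d/r$.

Fix $i\in R_1$. If $j\in I_v$ and $v\notin W_i$, then the element of $A_i\cap B_j$ is one of those counted by $d_j$. Such indices $j$ have measure at least $1-\delta/3$, by Claims~\ref{sizes} and~\ref{R0}. A single element of $A_i$ accounts for measure less than $1-\delta$, since it is not large. So for a set of pairs $(j,j')\in I^*\times I^*$ of measure at least $\delta/2$, the set $A_i$ contains two distinct elements, one counted by $d_j$ and the other by $d_{j'}$.

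For a fixed pair $(j,j')$, the indices $i$ with this property have measure at most $2d_jd_{j'}/\lambda^2$, by~\eqref{cell}. Hence $\frac\delta2\mu(R_1)\le2\bar d^{\,2}/\lambda^2$. Since $\mu(R_1)=o(1)$,
$$\mu(R_1)\le\sqrt{\mu(R_1)}\cdot\frac{2\bar d}{\lambda\sqrt\delta}\le o(1)\,\frac{\bar d}r ,$$
which proves the claim.
\end{proof}

\begin{claim}\label{R2}
$w(R_2)\le o(1)\,D$.
\end{claim}

\begin{proof}
Fix $v\in W$ for which $U=R_2\setminus Q_v$ is nonempty, and define $p'_u,q'_u$ as in Lemma~\ref{deletion}. Let $Z$ be the set of small elements $u$ with $P_u\cap P_v=\emptyset$.

For $j\in U$ and $v'\in W\setminus(B_j\cup\{v\})$, the set $Y_v\cap P_{v'}$ is covered by the sets $P_u$ with $u\in B_j\cap Z$. By~\eqref{sep} and the definition of $R_2$, we get $\sum_{u\in B_j\cap Z}p_u=\Omega(\delta)$. Averaging over $j$ gives $\sum_{u\in Z}p_uq'_u=\Omega(\delta)$. By Claim~\ref{top}, $\sum_{u\in Z}p_u^2=o(1/r)$. So the Cauchy--Schwarz inequality shows that $\frac1r\sum_{u\in Z}(q'_u)^2$ tends to infinity with $r$.

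Apply Lemma~\ref{deletion}\,b) with $\theta_u=q'_u/2$ for $u\in Z$. The exponent is at least
$$\frac1{3r}\sum_{u\in Z}(q'_u)^2-\sum_{u\in Z}p'_uq'_u ,$$
and the second sum is at most $1$. Let $U_v$ consist of $I_v$ and the indices $i\in U$ with $A_i\cap X'=\emptyset$. All elements of $W\cup X'$ are idle in $U_v$. Therefore
$$\sum_{j\in U_v\setminus I_v}w_j\,g_j(U_v)\ge\omega\cdot w(R_2\setminus Q_v),$$
where $\omega$ depends only on $r$ and tends to infinity. If $U$ is empty, the same holds with $U_v=I_v$. Each index of $R_2$ lies outside at least $\delta k/16$ of the sets $Q_v$ with $v\in W$. Thus~\eqref{gain} gives $D\ge\omega\delta\,w(R_2)/16$.
\end{proof}

\begin{claim}\label{R3}
$w(R_3)+r^{-2\tau}\le o(1)\,D$.
\end{claim}

\begin{proof}
Call a set $A$ a \emph{transversal for} $v\in W$ if $A\cap W=\emptyset$ and $|A\cap B_j|=1$ for all $j\in I_v$. Let $t$ be the least value of $\min\{|A|,\,|A\cap E_v|+1\}$ over all such pairs $(v,A)$, with $t=\infty$ if there is none. We first show that
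\begin{equation}\label{Dt}
D\ge r^{-2t}/k .
\end{equation}
Let $(v,A)$ attain $t$. If $t=|A|$, then induction applied to $\Sigma_v$ gives $\Gamma_v\le1-r^{-2t}$. Otherwise take a new element $z$. In each set $B_j\setminus W$ of $\Sigma_v$ that contains an element of $A\setminus E_v$, replace that element by $z$. The replaced elements are idle in $I_v$, so we obtain a system with the same weights and the same frames. Each of its second sets meets $(A\cap E_v)\cup\{z\}$ exactly once. Again $\Gamma_v\le1-r^{-2t}$, and~\eqref{Dt} follows.

Suppose that $\tau$ is finite and is attained by a set $A$. This set contains at most one large element. If it contains some $v\in W$, then $A\setminus\{v\}$ is a transversal for $v$. If not, then $A$ is a transversal for every $v$, and $t\le\lfloor\tau/k\rfloor+1$ because the sets $E_v$ are disjoint. Since $\tau\ge2$, both cases give $t\le\tau-1$. Hence $r^{-2\tau}\le kD/r^2\le o(1)\,D$.

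Finally, suppose that $R_3\ne\emptyset$. For $i\in R_3$, the set $A_i$ is a transversal for every $v$. So $t$ is finite, and $|A_i\cap E_v|\ge t'$ for all $v\in W_i$, where $t'=\max\{t-1,1\}$. For a six-element set $J\subseteq W$, let $U_J=\{i\in R_3\mid J\subseteq W_i\cap B_i\}$. For $v\in J$, the elements of $E_v$ are adjacent to $v$, and hence they are idle in $U_J\subseteq Q_v$. Induction gives $w(U_J)\le\lambda^{-6t'}$. Each $i\in R_3$ belongs to $U_J$ for a proportion $\Omega(\delta^6)$ of the sets $J$. Therefore
$$w(R_3)=O(\delta^{-6})\,\lambda^{-6t'}\le o(1)\,r^{-5t'} .$$
As $t\le2t'$ and $k\le2r$, inequality~\eqref{Dt} gives $D\ge r^{-5t'}/2$.
\end{proof}

By Claims~\ref{R0}--\ref{R3}, the left side of~\eqref{goal} is at most $\bigl(\frac{1+\kappa}{1+\delta}+o(1)\bigr)D\le D$. This completes the proof of Theorem~\ref{frame}.\qed

\section{The exact value of $N(c,s)$}\label{upper}

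Let $c\ge2$ and let $r=\lfloor s/c\rfloor+1$ be large. Recall that $M=\lambda^c\beta^s\le T(c,s)$. Call a system \emph{admissible} if $|A_i|\le c$ and $|B_i|\le s-1$ for all $i$. We want to bound $|\bigcup A_i|$, and it helps to add a bonus for short sets. Put $\rho=\sqrt r$ and, for $U\subseteq I$, define
$$\val(U)=\Bigl|\bigcup_{i\in U}A_i\Bigr|+\sum_{i\in U}\bigl(\rho^{\,c-|A_i|}-1\bigr).$$
The \emph{value} of the system is $\val(I)$. An admissible system has $w_i\ge1/M$, and hence at most $M$ pairs by Theorem~\ref{frame}. So the maximum value is attained.

\begin{lemma}\label{value}
Every admissible system has value at most $T(c,s)$. If equality holds, then the sets $A_i$ are the sets of labels on the paths of a labeled optimal tree.
\end{lemma}

\begin{proof}
Take any admissible system of maximum value, and a frame given by Theorem~\ref{frame}. Delete the descendants of every node that has no occupied leaf in its subtree. This changes no $\gamma_i$. Let $U$ be the set of indices that occupy leaves.

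If $i$ occupies $\ell$, put $\sigma_\ell=\lambda^{a_\ell-|A_i|}\beta^{b_\ell-|B_i|}\le1$, so that $\gamma_iw_i=\pi_\ell\sigma_\ell$. For an unoccupied leaf put $\sigma_\ell=0$. Theorem~\ref{frame} gives
\begin{equation}\label{rest}
(1+\kappa)\,w(I\setminus U)\le\sum_\ell\pi_\ell(1-\sigma_\ell).
\end{equation}

We first bound $\nu=\val(I)-\val(U)$, using the removal of private elements from~\cite{Tuza,GM}. Let $V_0$ be the set of elements of $\bigcup_{i\in I}A_i$ that lie in no $A_i$ with $i\in U$, and let $J_{-1}=I\setminus U$. For $l=0,1,\dots$, choose a minimal set $J_l\subseteq J_{l-1}$ such that the sets $A_i$ with $i\in J_l$ cover $V_l$. For each $i\in J_l$, choose $y_{i,l}\in A_i\cap V_l$ that lies in no other of these sets. Remove the chosen elements from $V_l$ to obtain $V_{l+1}$. Then $|V_0|=\sum_{l\ge0}|J_l|$.

Consider the pairs indexed by $U\cup J_l$. For $i\in J_l$, the elements $y_{i,0},\dots,y_{i,l}$ lie in no $A_j$ of this family other than $A_i$. Identifying them, for each $i\in J_l$, therefore gives an admissible system. Its value is at least $\val(U)+\rho^l|J_l|$, so maximality gives $|J_l|\le\nu\rho^{-l}$. We use this for $l\ge1$, together with $|J_0|\le|I\setminus U|$, and obtain
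$$\nu\le\sum_{i\notin U}\rho^{\,c-|A_i|}+\frac\nu{\rho-1}\le M\,w(I\setminus U)+\frac\nu{\rho-1}.$$
Since $1/\rho=o(\kappa)$, inequality~\eqref{rest} yields
\begin{equation}\label{nu}
\nu\le\Bigl(1-\frac\kappa2\Bigr)M\sum_\ell\pi_\ell(1-\sigma_\ell).
\end{equation}

Next we bound $\val(U)$. Let $f_\ell$ be the value of $f$ on the sequence of $\ell$, where the last entry, if any, is omitted when $\ell$ is unoccupied. As in~\eqref{nodes}, the paths of the occupied leaves contain $\sum_\ell\pi_\ell f_\ell$ nodes. Apart from the labels on its path, an index $i$ occupying $\ell$ adds to $\val(U)$ at most
$$|A_i|-a_\ell+\rho^{\,c-|A_i|}-1\le\rho^{\,c-a_\ell}-1 .$$
This is zero if $a_\ell=c$. Otherwise it is at most $\pi_\ell M\rho/\lambda$, because $\pi_\ell\ge\lambda^{c-a_\ell}/M$ by~\eqref{fbound}. Combining this with~\eqref{nu}, we get $\val(I)\le\sum_\ell\pi_\ell\varphi_\ell$, where
$$\varphi_\ell=f_\ell+\Bigl(1-\frac\kappa2\Bigr)M(1-\sigma_\ell)+\begin{cases}M\rho/\lambda&\text{if }a_\ell<c,\\0&\text{if }a_\ell=c.\end{cases}$$
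Because of the pruning, every leaf has $a_\ell\le c$ and $b_\ell\le s-1$. There are three kinds of leaves.
\begin{enumerate}[a)]
\item \emph{The leaf is unoccupied, or $a_\ell<c$.} Then $f_\ell\le2M/\lambda$ by~\eqref{fbound}. Hence $\varphi_\ell\le M\bigl(1-\kappa/2+(2+\rho)/\lambda\bigr)<M$.
\item \emph{The leaf is occupied, $a_\ell=c$, and $b_\ell=s-1-h$ with $h\ge1$.} Then $\sigma_\ell\ge\beta^{-h}$ and $f_\ell\le(1+2\lambda^{-2})\beta^{-h}M$. Since $1-\beta^{-h}\ge1/(r+1)$,
$$\varphi_\ell\le M\Bigl(1+\frac2{\lambda^2}-\frac\kappa{2(r+1)}\Bigr)<M .$$
\item \emph{The leaf is occupied, $a_\ell=c$, and $b_\ell=s-1$.} Then $\sigma_\ell=1$, and $\varphi_\ell=f_\ell\le T(c,s)$ by Lemma~\ref{sequences}.
\end{enumerate}
Thus $\val(I)\le T(c,s)$. If equality holds, then every leaf is of the third kind and has one of the sequences in~\eqref{optimal}. In that case~\eqref{rest} gives $U=I$, and each $A_i$ consists of the $c$ labels on its path.
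\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{extremal}]
Section~\ref{lower} shows that graphs of type $H(\cT)$, with $\cT$ optimal, are $(c,s)$-normal and have $T(c,s)$ vertices.

Conversely, let $G$ be a $(c,s)$-normal graph with $n$ vertices, and discard cliques from its cover until none is redundant. Each remaining clique $C_i$ has a vertex $v_i$ that lies in no other remaining clique. Let $S_i$ be a stable set of the cover that contains $v_i$. A clique and a stable set share at most one vertex, so the pairs $(C_i,\,S_i\setminus\{v_i\})$ form an admissible system. Its value is at least $n$, and Lemma~\ref{value} gives $n\le T(c,s)$.

Suppose that $n=T(c,s)$. Then the cliques $C_i$ are the sets of labels on the paths of an optimal tree $\cT$. This tree has exactly $n$ non-root nodes, so the labeling identifies these nodes with $V(G)$. Every node other than a leaf has at least two children, so $v_i$ is the leaf of the path $C_i$.

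The set $S_i$ meets every path and contains no proper ancestor of $v_i$. It therefore meets the subtree of each of the $s-1$ nodes in the fringe of $v_i$. Since $|S_i|\le s$, it has exactly one vertex in each of these subtrees. That vertex lies on all paths through the subtree, so it is the fringe node itself. Hence $S_i$ consists of $v_i$ and its fringe, and $G$ is of type $H(\cT)$.
\end{proof}

The constant $K$ given by this proof is very large, and we have not tried to optimize it. Some condition on $s/c$ is necessary: $T(c,c)=3\cdot2^{c-1}-2$, which for large $c$ is below the lower bound $5^{c/2}$ of~\cite{GM}. Our argument does not determine the growth rate of $N(c,c)$, nor the least ratio $s/c$ from which the trees are extremal.

\begin{thebibliography}{10}

\bibitem{Bollobas}
B.~Bollob\'as.
\newblock On generalized graphs.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

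\bibitem{CKLLT}
S.~Cambie, J.~Kim, H.~Lee, H.~Liu, and T.~Tran.
\newblock On the order of intersecting hypergraphs.
\newblock arXiv:2504.05162, 2025.

\bibitem{FGK}
Z.~F\"uredi, A.~Gy\'arf\'as, and Z.~Kir\'aly.
\newblock Problems and results on 1-cross intersecting set pair systems.
\newblock {\em Combin. Probab. Comput.}, 32, 2023. arXiv:1911.03067.

\bibitem{GM}
D.~Gajser and B.~Mohar.
\newblock Minimal normal graph covers.
\newblock arXiv:1601.01129, 2016.

\bibitem{Hansel}
G.~Hansel.
\newblock Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables.
\newblock {\em C. R. Acad. Sci. Paris}, 258:6037--6040, 1964.

\bibitem{Holzman}
R.~Holzman.
\newblock A bound for 1-cross intersecting set pair systems.
\newblock arXiv:2011.00528, 2020.

\bibitem{KMP}
D.~King, V.~Magnan, and C.~Palmer.
\newblock 1-cross intersecting set pair systems are small.
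\newblock arXiv:2609.23891, 2026.

\bibitem{Korner}
J.~K\"orner.
\newblock An extension of the class of perfect graphs.
\newblock {\em Studia Sci. Math. Hungar.}, 8:405--409, 1973.

\bibitem{KMN}
A.~V. Kostochka, G.~McCourt, and M.~Nahvi.
\newblock On sizes of 1-cross intersecting set pair systems.
\newblock arXiv:2104.08562, 2021.

\bibitem{Tuza}
Zs.~Tuza.
\newblock Critical hypergraphs and intersecting set-pair systems.
\newblock {\em J. Combin. Theory Ser. B}, 39:134--145, 1985.

\end{thebibliography}

\end{document}
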